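\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GU}{\mathcal{G}_U^t}
\newcommand{\GM}{\mathcal{G}_M^t}

\begin{document}
\title{Bidimensionality on Geometric Graphs by Halving Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fomin, Lokshtanov and Saurabh [{\em SODA 2012}\,] carried bidimensionality over to unit disk graphs and map graphs. They proved that when the clique size is bounded, these graphs satisfy a linear grid theorem and every reducible minor-bidimensional problem with the separation property has an EPTAS on them. From this they obtained EPTASs for {\sc Feedback Vertex Set} and related problems with no bound on the clique size.

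We give a short proof of these results. The grid theorem for unit disk graphs is read off a planar spanning subgraph, and its dependence on the clique size drops from cubic to linear. The approximation schemes come from one greedy step that halves the width of a tree decomposition. Repeating this step replaces two recursions on balanced separators and a constant factor approximation algorithm. No geometric representation of the input is needed.
\end{abstract}

\section{Introduction}

Approximation schemes on geometric intersection graphs are traditionally designed with the shifting technique \cite{Baker,HM}, which is best suited to problems with local constraints. On planar and $H$-minor-free graphs, bidimensionality \cite{DFHT,DH,FLRS} also reaches problems such as {\sc Feedback Vertex Set}. Fomin, Lokshtanov and Saurabh \cite{FLS} showed that it applies to two classes that exclude no minor. Their main theorem says that \emph{every reducible minor-bidimensional problem with the separation property has an efficient polynomial time approximation scheme (EPTAS) on $K_t$-free unit disk graphs and map graphs}. Its principal consequence is that \emph{{\sc $\cF$-Deletion} has an EPTAS on all unit disk graphs and map graphs whenever $\cF$ contains a planar graph}. These are Theorems~4 and~5 of the arXiv version of \cite{FLS}, and Theorems~\ref{thm:main} and~\ref{thm:fdel} below.

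The proof in \cite{FLS} has a structural part and an algorithmic part. The structural part is a linear grid theorem. For unit disk graphs, a grid is found in the dual of the arrangement of the disks. Its branch sets overlap when they are moved back to the graph, so the grid has to be thinned and rebuilt. Later extensions to other geometric classes \cite{GKT,BT,LPSXZ} likewise transfer a grid from an auxiliary planar graph. For map graphs, the proof relies on a comparison between the treewidths of the radial graph and the dual of a map \cite{DHK}.

The algorithmic part looks for a small \emph{modulator}, that is, a vertex set whose removal leaves bounded treewidth. It takes three steps. A recursion on balanced separators shows that a modulator of size $O(\mathrm{OPT})$ exists. A constant factor approximation algorithm finds one. A second recursion, from \cite{FLRS}, shrinks it to size $\epsilon\cdot\mathrm{OPT}$. The journal version \cite{FLS18} develops this framework for all classes with a subquadratic grid theorem, and Gupta et al.\ \cite{GLLMW} gave a simpler algorithm for the middle step, based on iterative refinement and linear programming.

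In this article we shorten both parts. In a unit disk graph, the Delaunay edges form a planar subgraph in which every closed neighborhood stays connected. Such a subgraph has about the same treewidth as the whole graph, and its grid minors need no transfer. For map graphs the transfer takes a few lines and does not involve the dual. The three algorithmic steps become one. Given a tree decomposition with bags of size $2w$, we sweep it from the leaves and delete a bag whenever the part below it resists being decomposed with bags of size $w$. A deletion costs $2w$ vertices, whereas by the grid theorem the part cut off contributes $\Omega(w^{3/2})$ to the optimum. So the width is halved at a cost of $O(\mathrm{OPT}/\sqrt{w})$ vertices. We start from a single bag, and the costs form a geometric series. The exponent of the running time does not depend on $t$, which matters because the applications choose $t$ as a function of $\epsilon$.

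Several ingredients are known. The Delaunay path in Lemma~\ref{lem:delaunay} is due to Dobkin, Friedman and Supowit \cite{DFS} and is a standard tool for spanners of unit disk graphs; see \cite{Biniaz}. Grids in the bipartite representation of a map graph are also used in \cite{DHK,FLPSZ}. A single sweep is the classical packing and covering argument on tree decompositions \cite{RS5,Thomassen}, and charging a bag to a much larger local optimum appears, for example, in \cite{IKKRS}. On minor-closed classes, bounds on modulators that are linear in a packing number go back to \cite{FST}. The treatment of large cliques follows \cite{FLS}. What we believe to be new is the repetition of the sweep at every scale, with a treewidth approximation as its only test, and the derivation of the grid theorem from the Delaunay subgraph. The results we quote are Propositions~\ref{prop:planar}--\ref{prop:clique}, all of which the original proof needs as well.

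\section{Definitions and Notations}

Graphs are finite and simple, $n$ is the number of vertices of the input graph, and $0<\epsilon\le 1$. We write $G[A]$ for the subgraph induced by $A$, $G\setminus X$ for $G[V(G)\setminus X]$, and $N_G[v]$ for the closed neighborhood of $v$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. A graph $H$ is a \emph{minor} of $G$ if the vertices of $H$ can be assigned disjoint connected \emph{branch sets} in $G$ so that adjacent vertices get sets joined by an edge.

\medskip\noindent\textbf{Treewidth and grids.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $B_x\subseteq V(G)$ at each node $x$, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. It follows that the nodes whose bags meet a given connected set form a subtree. The \emph{treewidth} $\tw(G)$ is the least possible size of a largest bag, minus one. The \emph{$r$-grid} is the $r\times r$ grid; its treewidth is $r$ for $r\ge2$. We denote by $\nu_h(G)$ the maximum number of vertex disjoint subgraphs of $G$ that each have an $h$-grid minor.

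\begin{proposition}[\cite{RST}]\label{prop:planar}
A planar graph $H$ with no $r$-grid minor satisfies $\tw(H)+1\le 6r$.
\end{proposition}

\begin{proposition}[\cite{Amir,FHL}]\label{prop:approx}
There are a constant $\alpha\ge1$ and a polynomial time algorithm $\cA$ that, given any graph $G$, returns a tree decomposition with bags of size at most $\alpha(\tw(G)+1)^{4/3}$.
\end{proposition}

\noindent The cited algorithms lose only a factor logarithmic in the treewidth, but this weaker form is enough.

\medskip\noindent\textbf{Unit disk and map graphs.}
A \emph{unit disk graph} is an intersection graph of closed disks of equal radius in the plane. A graph $G$ is a \emph{map graph} if there is a planar bipartite graph $H$ with sides $V(G)$ and $P$ such that two vertices are adjacent in $G$ exactly when they have a common neighbor in $H$. This is equivalent to the definition by nations of a map \cite{CGP}, with $P$ the points where nations meet. We write $\GU$ and $\GM$ for the classes of $K_t$-free unit disk graphs and $K_t$-free map graphs. Both are closed under taking induced subgraphs.

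\medskip\noindent\textbf{Optimization problems.}
A problem $\Pi$ asks for a feasible vertex or edge set $Z$ that minimizes or maximizes an objective $\kappa(G,Z)$, and $\pi(G)\in\mathbb N$ denotes the optimum. An \emph{EPTAS} finds a feasible $Z$ with $|\kappa(G,Z)-\pi(G)|\le\epsilon\pi(G)$ in time $g(\epsilon)n^{O(1)}$. In a {\sc Min/Max-CMSO} problem the objective is $|Z|$ and feasibility is expressed in counting monadic second order logic, possibly with labels on the vertices.

\begin{proposition}[\cite{Bodlaender,BPT}]\label{prop:cmso}
An optimal solution to a fixed {\sc Min/Max-CMSO} problem can be found in time $g(\tw(G))\,n^{O(1)}$ for some function $g$.
\end{proposition}

\noindent\textbf{Bidimensionality, separation and reducibility.}
The next three notions are the hypotheses of the main theorem of \cite{FLS}.

\begin{definition}
$\Pi$ is \emph{minor-bidimensional} if $\pi$ does not increase when taking minors and, for some $\delta>0$, its value on every $r$-grid is at least $\delta r^2$.
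\end{definition}

\begin{definition}\label{def:sep}
$\Pi$ has the \emph{separation property} if for every partition $V(G)=L\uplus S\uplus R$ with no edge between $L$ and $R$, and every optimal solution $Z$ with restrictions $Z_L$ and $Z_R$ to $G[L]$ and $G[R]$, we have $\pi(G[L])\le\kappa(G[L],Z_L)+O(|S|)$ and $\pi(G[R])\le\kappa(G[R],Z_R)+O(|S|)$.
\end{definition}

The proof in \cite[Lemma~8]{FLS} reads this definition with $\kappa(G,Z)=|Z|$. We need only the weaker convention that $\kappa(G[L],Z_L)+\kappa(G[R],Z_R)\le\kappa(G,Z)$ when $S=\emptyset$. This is also the only case of Definition~\ref{def:sep} that we use. It gives a constant $c_0\ge0$ such that disjoint unions satisfy
\begin{equation}\label{eq:union}
\pi(G_1\uplus G_2)\ \ge\ \pi(G_1)+\pi(G_2)-c_0 .
\end{equation}

\begin{definition}\label{def:red}
$\Pi$ is \emph{reducible} if there are a {\sc Min/Max-CMSO} problem $\Pi'$ with optimum $\pi'$, a function $f$, a constant $\rho\ge 1$ and two polynomial time algorithms as follows.
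\begin{enumerate}\setlength\itemsep{0pt}
\item From $G$ and $X\subseteq V(G)$, the first builds $G'$ with $\tw(G')\le f(\tw(G\setminus X))$ and $|\pi'(G')-\pi(G)|\le\rho|X|$.
\item From $G$, $X$, $G'$ and a feasible solution $Z'$ of $\Pi'$ on $G'$, the second builds a feasible solution $Z$ of $\Pi$ on $G$ with $\bigl|\kappa(G,Z)-|Z'|\bigr|\le\rho|X|$.
\end{enumerate}
\end{definition}

\section{Structure of $K_t$-free Geometric Graphs}

We first prove the grid theorem for the two classes and then use it to compute modulators. Both classes are compared with a planar graph through the following folklore fact.

\begin{observation}\label{obs:regions}
Let $G$ and $H$ be graphs, and let $R_v$, $v\in V(G)$, be connected sets in $H$ such that $R_u\cap R_v\neq\emptyset$ for every edge $uv$ of $G$. If each vertex of $H$ lies in at most $p$ of these sets, then $\tw(G)+1\le p(\tw(H)+1)$.
\end{observation}
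\begin{proof}
In an optimal tree decomposition of $H$, replace each bag $B$ by $\{v: R_v\cap B\ne\emptyset\}$, a set of size at most $p|B|$. The new bags containing $v$ form a nonempty subtree because $R_v$ is connected. An edge $uv$ is covered at any node whose old bag meets $R_u\cap R_v$.
\end{proof}

\subsection{Grids in $K_t$-free Unit Disk Graphs.}

\begin{lemma}\label{lem:delaunay}
Every unit disk graph $G$ has a planar spanning subgraph $H$ such that $N_G[v]$ is connected in $H$ for every vertex $v$.
\end{lemma}
\begin{proof}
Identify the vertices with the centers of their disks, and scale so that adjacent centers are at distance less than $1$ and nonadjacent ones at distance more than $1$. After a small generic perturbation, the centers are distinct and no segment between two centers contains a point equidistant from three centers. The \emph{Voronoi cell} of a center $x$ is the set of points for which $x$ is a nearest center. Let $H$ consist of the edges $xy$ of $G$ such that the cells of $x$ and $y$ share a side. As a subgraph of the dual of the Voronoi diagram, $H$ is planar.

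Let $uv\in E(G)$. Walk along the segment from $u$ to $v$ and list the centers $u=x_0,x_1,\dots,x_k=v$ whose cells are visited. By the choice of perturbation, consecutive cells share a side. If a point $p$ of the segment lies in the cell of $x_i$, then
\[
|x_ip|\le\min\{|up|,|pv|\}<\tfrac12
\qquad\text{and}\qquad
|x_iv|\le|x_ip|+|pv|\le|up|+|pv|<1 .
\]
The first inequality, applied at the point where the walk changes cells, gives $|x_ix_{i+1}|<1$, so $x_ix_{i+1}\in E(H)$. The second gives $x_i\in N_G[v]$. Thus $H$ has a path from $u$ to $v$ inside $N_G[v]$.
\end{proof}

\begin{lemma}\label{lem:udg}
If $G\in\GU$ has no $r$-grid minor, then $\tw(G)+1\le 36tr$.
\end{lemma}
\begin{proof}
The disk of radius $1$ around a center $v$ splits into six sectors of diameter $1$, so $N_G[v]$ is a union of six cliques and has at most $6t$ vertices. Apply Observation~\ref{obs:regions} to the subgraph $H$ of Lemma~\ref{lem:delaunay}, with $R_v=N_G[v]$ and $p=6t$. Since $H$ has no $r$-grid minor either, Proposition~\ref{prop:planar} gives $\tw(G)+1\le 6t\cdot 6r$.
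\end{proof}

For maximum degree $\Delta$ the same proof gives $6(\Delta+1)r$, in place of $100\Delta^3r$ in \cite[Lemma~3]{FLS}.

\subsection{Grids in $K_t$-free Map Graphs.}

\begin{lemma}\label{lem:map}
If $G\in\GM$ has no $r$-grid minor, then $\tw(G)+1\le 12tr$.
\end{lemma}
\begin{proof}
Let $H$, with sides $V(G)$ and $P$, be a planar bipartite graph representing $G$. The neighbors of a vertex of $P$ form a clique in $G$. Hence Observation~\ref{obs:regions} with $R_v=N_H[v]$ gives $\tw(G)+1\le t(\tw(H)+1)$. By Proposition~\ref{prop:planar}, it remains to show that $H$ has no $2r$-grid minor.

Suppose it has one. Merging the branch sets in $2\times2$ blocks gives an $r$-grid minor of $H$ in which no branch set is a single vertex. Every vertex of $P$ in a branch set then has a neighbor in the same set. Now discard $P$. Each branch set remains nonempty and is connected in $G$. If two branch sets were joined by an edge $pv$ with $p\in P$, they are now joined by the edge $uv$ of $G$, where $u$ is a neighbor of $p$ in the branch set of $p$. So $G$ has an $r$-grid minor, a contradiction.
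\end{proof}

We use the two grid theorems in the following common form.

\begin{theorem}\label{thm:grid}
For every $G\in\GU\cup\GM$ and every integer $h\ge1$,
\[\tw(G)+1\le 72th\cdot\max\bigl\{1,\sqrt{\nu_h(G)}\bigr\}.\]
\end{theorem}
\begin{proof}
Let $s=\lfloor\sqrt{\nu_h(G)}\rfloor+1$. The $hs$-grid contains $s^2>\nu_h(G)$ disjoint $h$-grids, so it is not a minor of $G$. Apply Lemma~\ref{lem:udg} or Lemma~\ref{lem:map} with $r=hs$.
\end{proof}

In particular, both classes have what \cite{FLS} calls \emph{truly sublinear treewidth} with parameter $1/2$.

\begin{corollary}
Let $G\in\GU\cup\GM$, let $\eta\ge0$ be an integer, and let $X$ be a nonempty set with $\tw(G\setminus X)\le\eta$. Then $\tw(G)\le 72t(\eta+2)\sqrt{|X|}$.
\end{corollary}
\begin{proof}
Every subgraph with an $(\eta+2)$-grid minor meets $X$, so $\nu_{\eta+2}(G)\le|X|$.
\end{proof}

\subsection{Halving the Treewidth.}

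The next lemma holds for all graphs.

\begin{lemma}\label{lem:halve}
Given a graph $G$, an integer $w\ge1$ and a tree decomposition of $G$ with bags of size at most $2w$, one can find in polynomial time
\begin{itemize}\setlength\itemsep{0pt}
\item pairwise disjoint vertex sets $A_1,\dots,A_m$, $m\ge0$, with $\tw(G[A_i])+1>(w/\alpha)^{3/4}$, and
\item a set $X$ with $|X|\le 2wm$ and a tree decomposition of $G\setminus X$ with bags of size at most $w$.
\end{itemize}
\end{lemma}
\begin{proof}
Root the tree, and let $V_x$ be the union of the bags at $x$ and its descendants. Since the nodes whose bags meet a connected set form a subtree,
\begin{equation}\tag{$*$}
\text{a connected set avoiding $B_x$ is disjoint from $V_x$ or lies in $V_y$ for a child $y$ of $x$.}
\end{equation}
Visit the nodes, children before parents. At a node $x$, let $U_x$ be $V_x$ minus the sets $V_y$ of all nodes $y$ marked so far. Run $\cA$ on $G[U_x]$, and \emph{mark} $x$ if the result has a bag of size more than $w$.

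Let $A_1,\dots,A_m$ be the sets $U_x$ of the marked nodes, and let $X$ be the union of the bags $B_x$ of the marked nodes. The sets $A_i$ are disjoint by construction, their treewidth is as claimed by Proposition~\ref{prop:approx}, and $|X|\le 2wm$.

Let $C$ be the vertex set of a component of $G\setminus X$, and let $x$ be the first node visited with $C\subseteq V_x$. By $(*)$ and the choice of $x$, the set $C$ meets $B_x$, so $x$ is not marked. If $y$ was marked before $x$ was visited, then $C$ avoids $B_y$ and is not contained in $V_y$, so $C$ is disjoint from $V_y$ by $(*)$. Hence $C\subseteq U_x$, and the decomposition that $\cA$ returned at $x$ restricts to a decomposition of $G[C]$ with bags of size at most $w$. Joining the trees obtained for the different components gives the required decomposition of $G\setminus X$.
\end{proof}

\begin{theorem}\label{thm:modulator}
Given $t$, $h$, $\epsilon$ and a graph $G\in\GU\cup\GM$, one can find a set $X\subseteq V(G)$ with
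\[
|X|\le\epsilon\,\nu_h(G)\qquad\text{and}\qquad\tw(G\setminus X)=O(t^4h^4/\epsilon^2)
\]
in polynomial time. The polynomial does not depend on $t$, $h$ or $\epsilon$.
\end{theorem}
\begin{proof}
Put $\gamma=\alpha^{3/2}(72th)^2$. Let $\eta$ be the least power of two with $\eta\ge(8\gamma/\epsilon)^2$, and let $W$ be the least power of two with $W\ge\max\{n,\eta\}$. Start with the decomposition whose only bag is $V(G)$. For $w=W/2,W/4,\dots$, as long as $w\ge\eta$, apply Lemma~\ref{lem:halve} to the current graph and decomposition and delete the set it returns. Let $X$ consist of all deleted vertices. Then $\tw(G\setminus X)<\eta=O(t^4h^4/\epsilon^2)$. There are at most $\lceil\log_2n\rceil$ rounds, and each new decomposition is assembled from at most $n$ outputs of $\cA$, so the running time is polynomial.

Consider the round with parameter $w$. Since $w\ge\eta\ge\gamma^{2/3}$, we have $(w/\alpha)^{3/4}\ge72th$. Theorem~\ref{thm:grid}, applied to each $G[A_i]$, therefore gives
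\[
\nu_h(G[A_i])\ \ge\ \frac{(w/\alpha)^{3/2}}{(72th)^2}\ =\ \frac{w^{3/2}}{\gamma}.
\]
The sets $A_i$ are disjoint, so $m\,w^{3/2}/\gamma\le\nu_h(G)$. Thus the round deletes at most $2wm\le2\gamma\,\nu_h(G)/\sqrt w$ vertices. Summing over $w=\eta,2\eta,4\eta,\dots$ yields
\[
|X|\ \le\ \frac{2\gamma\,\nu_h(G)}{\sqrt\eta}\sum_{j\ge0}2^{-j/2}\ \le\ \frac{8\gamma}{\sqrt\eta}\,\nu_h(G)\ \le\ \epsilon\,\nu_h(G).\qedhere
\]
\end{proof}

\section{Applications}

Theorem~\ref{thm:modulator} does not refer to any optimization problem. To apply it, we only have to choose $h$ so that $\nu_h$ is a lower bound on the optimum.

\paragraph{EPTAS on $\GU$ and $\GM$.}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every reducible minor-bidimensional problem $\Pi$ with the separation property has an EPTAS on $\GU$ and on $\GM$. Its running time is $g(t,\epsilon)\,n^{O(1)}$, with an exponent independent of $t$ and $\epsilon$.
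\end{theorem}
\begin{proof}
Choose $h$ with $\delta h^2\ge c_0+1$. By~\eqref{eq:union} and induction on $m$, the value of $\pi$ on a disjoint union of $m$ copies of the $h$-grid is at least $m$. For $m=\nu_h(G)$ this union is a minor of $G$, so $\nu_h(G)\le\pi(G)$.

Theorem~\ref{thm:modulator}, with $\epsilon/(2\rho)$ in place of $\epsilon$, gives a set $X$ such that $2\rho|X|\le\epsilon\pi(G)$ and $\tw(G\setminus X)$ is bounded in terms of $t$ and $\epsilon$. Build $G'$ as in Definition~\ref{def:red}, solve $\Pi'$ optimally on $G'$ by Proposition~\ref{prop:cmso}, and convert the result into a feasible solution $Z$ for $G$. Each of the two conversions changes the value by at most $\rho|X|$, so $|\kappa(G,Z)-\pi(G)|\le\epsilon\pi(G)$.
\end{proof}

\paragraph{EPTAS on All Unit Disk Graphs and Map Graphs.}
Large cliques are removed greedily, as in \cite{FLS}.

\begin{proposition}[\cite{CGP,RaS}]\label{prop:clique}
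A maximum clique of a unit disk graph or a map graph can be found in polynomial time without a representation.
\end{proposition}

By \emph{preprocessing $G$ with parameters $(t,h,\epsilon')$} we mean the following polynomial time procedure. Remove cliques of size $t$ one at a time until none is left. Let $q$ be their number and $K$ their union. Then apply Theorem~\ref{thm:modulator} to the $K_t$-free graph $G\setminus K$. This gives a set $X$ with $|X|\le\epsilon'\nu_h(G)$ such that $G_0=G\setminus(K\cup X)$ has treewidth bounded in terms of $t$, $h$ and $\epsilon'$.

For a finite set $\cF$ of graphs, {\sc $\cF$-Deletion} asks for a smallest set $S$ such that $G\setminus S$ has no minor in $\cF$. It is a {\sc Min-CMSO} problem. Its special cases include {\sc Vertex Cover}, {\sc Feedback Vertex Set} and {\sc Diamond Hitting Set}.

\begin{theorem}\label{thm:fdel}
If $\cF$ contains a planar graph, then {\sc $\cF$-Deletion} has an EPTAS on unit disk graphs and on map graphs.
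\end{theorem}
\begin{proof}
Every planar graph is a minor of a grid \cite{RS5}, so we can fix $h$ such that the $h$-grid has a minor in $\cF$. Preprocess $G$ with $t=\lceil h^2(1+2/\epsilon)\rceil$ and $\epsilon'=\epsilon/2$. Find an optimal solution $Y$ for $G_0$ by Proposition~\ref{prop:cmso}, and return the feasible set $K\cup X\cup Y$.

Let $S$ be an optimal solution for $G$. It meets every subgraph with an $h$-grid minor, so $|X|\le\epsilon|S|/2$. For the same reason it misses fewer than $h^2$ vertices of any clique. Hence $|S|\ge q(t-h^2)\ge2qh^2/\epsilon$, and $|K\setminus S|\le qh^2\le\epsilon|S|/2$. Finally, $S\cap V(G_0)$ is feasible for $G_0$, so $|Y|\le|S\setminus K|$. Altogether
\[
|K|+|X|+|Y|\ \le\ |S|+|K\setminus S|+|X|\ \le\ (1+\epsilon)|S|.\qedhere
\]
\end{proof}

\paragraph{EPTAS for {\sc Connected Vertex Cover} and {\sc Cycle Packing}.}
For completeness we derive the other two schemes that \cite{FLS} proves for these classes. The arguments specific to the two problems are adapted from there.

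\begin{theorem}
{\sc Connected Vertex Cover} has an EPTAS on unit disk graphs and on map graphs.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected and has an edge. Let $S$ be an optimal solution. Preprocess with $t=\lceil4/\epsilon\rceil+1$, $h=2$ and $\epsilon'=\epsilon/4$. Since $S$ misses at most one vertex of a clique and $\nu_2(G)\le|S|$, we have $q+|X|\le\epsilon|S|/2$. Put $Z=K\cup X$. If $Z$ is empty, solve the problem exactly by Proposition~\ref{prop:cmso}.

Otherwise use that proposition to find a smallest vertex cover $Y$ of $G_0$ such that each component of $G[Y]$ has a neighbor in $Z$. The set $S\setminus Z$ qualifies. Indeed, a component of $G[S\setminus Z]$ with no neighbor in $Z$ would be all of $S$, and the edges at $Z$ would be uncovered. So $Z\cup Y$ is a vertex cover of $G$ of size at most $|S|+|Z\setminus S|\le|S|+q+|X|$, and it induces at most $q+|X|$ components. While a vertex cover of a connected graph is disconnected, some outside vertex is adjacent to two of its components. Adding at most $q+|X|$ such vertices gives a connected vertex cover of size at most $(1+\epsilon)|S|$.
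\end{proof}

\begin{theorem}
{\sc Cycle Packing} has an EPTAS on unit disk graphs.
\end{theorem}
\begin{proof}
Here $\pi(G)$ is the maximum number of vertex disjoint cycles. Let $C$ be a clique. In the scale of Lemma~\ref{lem:delaunay}, the neighbors of $C$ outside $C$ lie in a $4\times4$ square. Cutting it into squares of side $2/3$ partitions them into at most $36$ cliques. Call these cliques and $C$ the \emph{parts}.

Take a maximum packing with the fewest \emph{crossing} cycles, those that meet both $C$ and its complement. On each crossing cycle choose consecutive vertices $a,b,d$ with $b\in C$ and $d\notin C$. Suppose three crossing cycles agree on the part of $a$ and on the part of $d$. Then we can replace them by the triangles formed by their vertices $a$, their vertices $b$ and their vertices $d$, none of which is crossing. So at most $c=2\cdot37\cdot36$ cycles cross, and $\pi(G)\le\pi(G\setminus C)+|C|/3+c$.

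Preprocess with $t=3\lceil2c/\epsilon\rceil$, $h=2$ and $\epsilon'=\epsilon/2$. Return $qt/3$ triangles covering $K$, together with an optimal packing of $G_0$ found by standard dynamic programming over a tree decomposition. Applying the inequality above to the $q$ cliques in turn, and noting that $X$ meets at most $|X|$ cycles of a packing, we get $\pi(G)\le\pi(G_0)+qt/3+qc+|X|$. Since $\pi(G)\ge qt/3$ and $\pi(G)\ge\nu_2(G)$, both $qc$ and $|X|$ are at most $\epsilon\pi(G)/2$.
\end{proof}

\paragraph{Parameterized Subexponential Time Algorithms.}
The subexponential algorithms of \cite{FLS} for the two classes use geometry only through Proposition~\ref{prop:clique} and the grid theorem, so Theorem~\ref{thm:grid} can be substituted directly. For example, to look for a feedback vertex set of size $k$, put $t=\lceil k^{1/4}\rceil+2$. While there is a clique of size $t$, branch on which $t-2$ of its vertices to delete, abandoning a branch once it exceeds the budget. This produces $2^{O(k^{3/4}\log k)}$ instances, all $K_t$-free. The positive ones have $\nu_2\le k$ and hence treewidth $O(k^{3/4})$. The usual algorithms on graphs of small treewidth then give total time $2^{O(k^{3/4}\log k)}n^{O(1)}$ on both classes.

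\end{document}
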